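\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\us}{\underline{s}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[All positive solutions in a potential well]{Uniqueness and concentration of all positive solutions of fractional Choquard and Schr\"odinger equations via moving planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the set of all positive solutions of
$$\e^{2s}(-\Delta)^su+V(x)u=\e^{\mu-N}\big(|x|^{-\mu}*u^p\big)u^{p-1}\quad\text{in }\R^N,$$
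where $s\in(0,1]$ and $p>2$ is subcritical. No bound on the energy and no symmetry of $V$ are assumed. For a class of single wells, we prove that every positive solution is one spike at the bottom of the well. If $s$ is equal or close to $1$, there is exactly one positive solution for small $\e$. For wells of arbitrary shape that increase at infinity, we prove that the positive solutions form a compact set, and that their concentration sets obey a convex hull principle. The same results hold for the nonlinear Schr\"odinger equation.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the set of all positive solutions $u\in H^s(\R^N)$ of the fractional Choquard equation
\begin{equation}\label{C}
\e^{2s}(-\Delta)^su+V(x)u=\e^{\mu-N}\Big(\frac1{|x|^\mu}*u^p\Big)u^{p-1}\quad\text{in }\R^N,
\end{equation}
and of the nonlinear Schr\"odinger equation
\begin{equation}\label{S}
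\e^{2s}(-\Delta)^su+V(x)u=u^{p-1}\quad\text{in }\R^N.
\end{equation}
Here $\e>0$, $s\in(0,1]$, $N\ge2$, $0<\mu<N$ and
\begin{equation}\label{sub}
p>2,\qquad (N-2s)p<2N-\mu,
\end{equation}
with $\mu$ replaced by $0$ in the case of \eqref{S}. The potential $V\in C^1(\R^N)$ satisfies:
\begin{itemize}
\item[$(V_1)$] $0<V_0:=\inf V$ and $V\le V_\infty:=\lim_{|x|\to\infty}V(x)<\infty$;
\item[$(V_2)$] there are $m,c,C>0$ such that $c|x|^{-m}\le x\cdot\nabla V\le|x||\nabla V|\le C|x|^{-m}$ for large $|x|$.
\end{itemize}
We call $V$ a \emph{single well} if in addition
\begin{itemize}
\item[$(V_3)$] $V(0)=V_0$, $V$ is $C^2$ near $0$ with $D^2V(0)>0$, and there is $W\in C^2(\R^N)$ with $\nabla W(0)=0$, $D^2W>0$ everywhere, and $\nabla W\cdot\nabla V>0$ in $\R^N\setminus\{0\}$.
\end{itemize}
The choice $W=|x|^2$ covers the wells with $x\cdot\nabla V>0$ for $x\neq0$. An example is $V=2-(1+Q)^{-1}$, where $Q\in C^2$ is any function with $Q(0)=\min Q=0$ and $c\le D^2Q\le C$. The operator $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$.

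Solutions of \eqref{C} and \eqref{S} are standing waves of the Hartree and Schr\"odinger equations, and $\e\to0$ is the semiclassical limit. Since the works of Floer and Weinstein \cite{FW}, Rabinowitz \cite{R} and del Pino and Felmer \cite{DF}, a basic question has been how the shape of $V$ determines the number of positive solutions. Most answers are lower bounds. For the fractional Choquard equation with superquadratic nonlinearities, Ambrosio \cite{A} found at least $\operatorname{cat}_{M_\delta}(M)$ solutions concentrating at the bottom $M$ of a well, where $M_\delta$ is a neighborhood of $M$. For $s=1$, see also \cite{MVS2,CT}.

The known upper bounds are of two kinds. For radial potentials there are uniqueness theorems based on ODE methods \cite{KT,BO}. Without symmetry there are \emph{local} uniqueness theorems \cite{G,CH,LPW}, which count only the solutions already known to have a given finite number of spikes. This restriction is a real one. Equation \eqref{S} with $s=1$ has clusters of arbitrarily many spikes at local maxima of $V$ \cite{KW}, and it can have solutions concentrating on spheres \cite{AMN} and on curves \cite{DKW}. If $V=V_\infty+b|x|^{-m}$ near infinity with $b>0$, it can have positive solutions of arbitrarily large energy at fixed $\e$; see \cite{WY,DWY}, and \cite{WZ} for $s<1$. Under a condition similar to $(V_2)$, Cerami, Devillanova and Solimini \cite{CDS} proved compactness of solutions, but they started from a bound on the energy.

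Our aim is to remove all such a priori information. The limit problem for \eqref{C} and \eqref{S} is
\begin{equation}\label{L}
(-\Delta)^sw+V_0w=\Nc(w),\qquad \Nc(w)=(|x|^{-\mu}*w^p)w^{p-1}\ \text{ or }\ \Nc(w)=w^{p-1}.
\end{equation}
We say that $(U_s)$ holds if \eqref{L} has exactly one positive solution $w\in H^s$ up to translations, and the kernel of $(-\Delta)^s+V_0-\Nc'(w)$ is spanned by $\partial_1w,\dots,\partial_Nw$. Property $(U_1)$ is known whenever \eqref{sub} holds with $s=1$. For \eqref{S} it is due to Gidas, Ni and Nirenberg \cite{GNN} and Kwong \cite{K}; see also \cite[Lemma 2.1]{CGNT}. For \eqref{C} it is proved in the recent preprint of Fan, Li and Zhang \cite[Theorems 1.2 and 1.3]{FLZ}; see also \cite{XZZ}.

\begin{thm}\label{T1}
Assume $(V_1)$--$(V_3)$ and \eqref{sub}, and consider either \eqref{C} or \eqref{S}.
\begin{itemize}
\item[(a)] There is $C>0$ such that, for all $\e>0$, every positive solution satisfies
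$$u(x)\le C\,(1+|x|/\e)^{-N-2s},\qquad \int_{\R^N}\e^{2s}|(-\Delta)^{s/2}u|^2+Vu^2\le C\e^N.$$
If $u_n$ are positive solutions with $\e=\e_n\to0$, a subsequence of $u_n(\e_n\,\cdot)$ converges in $H^s$ to a positive solution of \eqref{L}.
\item[(b)] There are $s_0<1$ and $\e_0>0$ such that, for $s_0\le s\le1$ and $0<\e\le\e_0$, the equation has exactly one positive solution.
\item[(c)] For any $s$ such that $(U_s)$ holds, the equation has exactly one positive solution when $\e$ is small.
\end{itemize}
\end{thm}

In the situation of (b), the category bound gives the exact number of positive solutions. We know of no earlier result of this kind for non-symmetric potentials, even for \eqref{S} with $s=1$.

Our second theorem allows any number of wells, saddles and maxima. For a positive solution $u$, let $a$ be the right-hand side of the equation divided by $u$. We define the \emph{core} of $u$ by
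$$\Hc(u)=\{x\in\R^N: a(x)\ge a_*\},\qquad a_*=\frac{V_0}{2p}.$$
The core is compact and nonempty, and $u(x)\le C\e^{2s}\operatorname{dist}(x,\Hc(u))^{-2s}$; see Proposition \ref{apriori}.

\begin{thm}\label{T2}
Assume $(V_1)$, $(V_2)$ and \eqref{sub}, and consider either \eqref{C} or \eqref{S}.
\begin{itemize}
\item[(a)] For each $\e>0$, the set of all positive solutions is compact in $H^s(\R^N)$. For $\e\le1$, all the cores lie in one fixed ball.
\item[(b)] Let $u_n$ be positive solutions with $\e_n\to0$, and let $\Hc(u_n)\to S$ in the Hausdorff distance. If $S$ is contained in a closed ball with center $x_*$, and $x\in S$ lies on the boundary of that ball, then
$$(x-x_*)\cdot\nabla V(x)\le0.$$
\end{itemize}
\end{thm}

By \cite{WY}, part (a) fails if the sign of $x\cdot\nabla V$ at infinity is reversed. The upper bound on $p$ in \eqref{sub} is the full subcritical range given by the Hardy--Littlewood--Sobolev inequality. We do not treat $p=2$, unbounded potentials, or general nonlinearities. For $s$ far from $1$, our uniqueness statement is conditional on $(U_s)$. Theorem \ref{T1}(a) and Theorem \ref{T2} need no such condition.

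We now outline the proof. Without an energy bound, a solution need not split into spikes, so we do not try to decompose it. We look at the point of its core farthest from the origin, at distance $R$ in the rescaled variables, and move planes through that point. As $V$ has no symmetry, the reflected potential gives terms of the wrong sign. These terms live where $u$ is only a tail, which is smaller than $u$ on the core by a factor $R^{-2s}$. An explicit corrector absorbs them. If $R\to\infty$, we obtain in the limit a solution that is monotone along an open cone of directions, and no such solution exists. For \eqref{C}, the convolution term may be large and the size of $u$ may vary along the core. Lemma \ref{norm} deals with this difficulty.

Several ideas come from earlier work. Moving planes with an auxiliary function go back to Chen and Lin \cite{CL}, and the use of a cone of directions to de Figueiredo, Lions and Nussbaum \cite{FLN}. The outermost bump is the key object in \cite{CDS}. We also use the blow-up method of \cite{GS}, the integral forms of moving planes and spheres \cite{CLO,Li}, the local uniqueness argument of \cite{G,LPW}, and perturbation from $s=1$ as in \cite{FV}.

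Section 2 contains the functional setting and a compactness lemma. In Section 3 we prove two nonexistence results for autonomous problems and deduce pointwise bounds. The moving plane argument is in Section 4, and the theorems are proved in Section 5.

\section{Functional setting}

Fix $\us\in(0,1]$ for which \eqref{sub} holds. In the case of \eqref{S}, we also fix $\mu>0$ so small that \eqref{sub} holds with this $\mu$. We let $s$ range in $[\us,1]$, and along a sequence of solutions $s$ may depend on $n$. In Sections 2--4, constants depend only on $N,\us,\mu,p,V_0,V_\infty$, unless we say otherwise. We write $A=(-\Delta)^s$, $K(x)=|x|^{-\mu}$ and $B_r=B_r(0)$, and we denote by $G_\beta$ the kernel of $(A+\beta)^{-1}$.

\begin{lem}\label{kernel}
{\rm(i)} The function $\beta G_\beta(x)=\beta^{N/2s}G_1(\beta^{1/2s}x)$ is a positive, radial, strictly decreasing probability density. As $\beta\downarrow0$, $G_\beta$ increases to $I(x)=c_{N,s}|x|^{2s-N}$ if $N>2s$, and to $+\infty$ if $N=2s$.

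{\rm(ii)} For fixed $\beta$, the map $s\mapsto G_\beta\in L^1$ is continuous and $G_\beta(x)\le C_\beta|x|^{-N-2s}$. For a fixed integer $j>N/(2\us)$, the convolution power satisfies $G_\beta^{*j}(x)\le C_\beta(1+|x|)^{-N-2s}$.
\end{lem}

\begin{proof}
We have $G_\beta=\int_0^\infty e^{-\beta t}k_t\,dt$, where the kernel $k_t$ of $e^{-tA}$ is a mixture of Gaussians. This gives (i); see \cite[Appendix C]{FLS}. Since $k_t$ has mass one and is pointwise continuous in $s$, Scheff\'e's lemma gives the continuity in $L^1$. Every probability density $\varrho$ satisfies $\int_{|x|>r}\varrho\le C\sup_{|\xi|\le1/r}|1-\hat\varrho(\xi)|$. For $\varrho=(\beta G_\beta)^{*j}$ with $j\ge1$, the right-hand side is at most $Cj\beta^{-1}r^{-2s}$. As $\varrho$ is radially decreasing, the pointwise decay follows. Finally, $\hat\varrho$ is uniformly integrable if $j>N/(2\us)$, so $\varrho$ is then uniformly bounded.
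\end{proof}

Replacing $u(x)$ by $u(\e x)$, we write both equations as
\begin{equation}\label{P}
Au+Pu=\phi\,u^{p-1},\qquad \phi=\theta\,K*u^p+h,\qquad 0<u\in H^s(\R^N),
\end{equation}
with $P=V(\e\,\cdot)$ and $(\theta,h)=(1,0)$ or $(0,1)$. In this section we allow any constants $\theta,h\ge0$ and any bounded continuous $P$ with $\inf P>0$. This class of problems is invariant under translations, dilations and multiplication of $u$ by positive constants.

The usual subcritical bootstrap in $u\le G_{\inf P}*(\phi u^{p-1})$, based on the Hardy--Littlewood--Sobolev inequality, shows that $u$ and $\phi$ are bounded and continuous and that $u$ vanishes at infinity; compare \cite{MVS1,CGT}. Hence $a=\phi u^{p-2}$ is continuous and vanishes at infinity, and
\begin{equation}\label{int}
u=G_\beta*\big((a+\beta-P)u\big)\qquad\text{for all }\beta>0.
\end{equation}
We shall use the following elementary inequality for positive numbers:
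\begin{equation}\label{elem}
\phi u^{p-1}-\bar\phi\,\bar u^{p-1}\le(p-1)\phi u^{p-2}(u-\bar u)_++u^{p-1}(\phi-\bar\phi)_+.
\end{equation}

Let $\kappa\ge1$. We call a solution $v$ of \eqref{P}, with coefficient $\psi=\theta K*v^p+h$, \emph{$\kappa$-normalized} if
$$P\le\kappa,\qquad \psi v^{p-2}\le\kappa,\qquad v(0)=1,\qquad \psi(0)\ge1/\kappa.$$

\begin{lem}\label{norm}
{\rm(i)} Every $\kappa$-normalized solution satisfies $\theta+h\le C_\kappa$, and $\fint_{B_r}v^p\le C_\kappa$ for all $r>0$.

{\rm(ii)} Let $v_n$ be $\kappa$-normalized solutions such that $P_n$ converges locally uniformly to a constant $\bar P\ge0$. Along a subsequence, $s_n\to s$ and $(v_n,\psi_n)$ converges locally uniformly to a pair $(v,\psi)$ of positive continuous functions such that
\begin{equation}\label{lim}
v=G_\beta*\big(\psi v^{p-1}+(\beta-\bar P)v\big)\quad\text{for all }\beta>0,\qquad \psi=\theta K*v^p+h.
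\end{equation}
Here $\theta,h\ge0$ are constants. The convolution $K*v^p$ is finite if $\theta>0$, and is omitted if $\theta=0$.
\end{lem}

\begin{proof}
Constants may depend on $\kappa$.

{\bf Step 1}: the averages. If $\theta=0$, then $\psi\ge1/\kappa$ and so $v\le C$. Let $\theta>0$, and set $M_r=\fint_{B_r}v^p$ and $\tau_r=\theta r^{N-\mu}$. In $B_r$ we have $\psi\ge c\,\tau_rM_r$, hence $v^{p-2}\le C/(\tau_rM_r)$. Raising this to the power $p/(p-2)$ and averaging, we get
\begin{equation}\label{morrey}
M_r\le C\tau_r^{-p/(2p-2)}.
\end{equation}
Since $p>2$, summation over dyadic annuli gives
$$\theta\int_{B_{2r}}Kv^p\le C\tau_r^{(p-2)/(2p-2)}.$$
Choose $r_0$ so that the right-hand side equals $1/(2\kappa)$ at $r=r_0$. Then $\tau_{r_0}$ is a fixed constant, and \eqref{morrey} gives $M_r\le C$ for $r\ge r_0$. Moreover $h+\theta\int_{|y|\ge2r_0}Kv^p\ge1/(2\kappa)$. Hence $\psi\ge c$ in $B_{r_0}$, so $v\le C$ there. This bounds $M_r$ for $r\le r_0$.

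{\bf Step 2}: equicontinuity. By \eqref{int} with $G=G_{\kappa+1}$, we have $G*v\le v\le C\,G*v$, and so $v\le C\,G^{*j}*v$. Step 1 gives $\int_{B_r}v\le Cr^N$. By Lemma \ref{kernel}, $v$ is therefore uniformly bounded on each ball. Also, for fixed $\beta$ and $|x|\le\rho/2$, the region $|y|>\rho$ contributes $O(\rho^{-2s})$ to the integral in \eqref{int}. Since the kernels $G$ form a compact subset of $L^1$, the normalized solutions are equicontinuous on each ball. In particular $v\ge1/2$ on a fixed ball, so $\kappa\ge\psi(0)\ge c\theta+h$. This proves (i).

{\bf Step 3}: the limit. We may assume that $s_n\to s$, $\theta_n\to\theta$, $\psi_n(0)\to\ell$, and $v_n\to v$ locally uniformly. Put $H_{n,\rho}=\psi_n-\theta_nK*(v_n^p\one_{B_\rho})$. Then $0\le H_{n,\rho}(0)\le\kappa$, and
$$|H_{n,\rho}(x)-H_{n,\rho}(0)|\le C|x|/\rho\qquad\text{for }|x|\le\rho/2.$$
Letting $n\to\infty$ and then $\rho\to\infty$, we find that $\psi_n\to\theta K*v^p+h$ locally uniformly, where $h=\ell-\theta\int Kv^p\ge0$. By the tail bound of Step 2 we can pass to the limit in \eqref{int}. Finally, $v\ge G*v>0$, and $\psi>0$ because $\ell>0$.
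\end{proof}

\section{The autonomous problem}

In the next two lemmas, $(v,\psi)$ is a limit given by Lemma \ref{norm}(ii). The first is a Liouville theorem of a familiar type. We prove it because $\theta$ and $h$ may both be positive.

\begin{lem}\label{liouville}
The case $\bar P=0$ cannot occur.
\end{lem}

\begin{proof}
Let $\bar P=0$ and $f=\psi v^{p-1}$, so that $v=G_\beta*f+\beta G_\beta*v$. We let $\beta\downarrow0$. If $N=2s$, the first term tends to infinity, which is absurd. If $N>2s$, we get $I*f\le v$.

If $\theta>0$, then $\int_{B_r}v^p\le Cr^\mu$, because $K*v^p(0)<\infty$. If $\theta=0$, then $\int_{B_r}v^{p-1}\le Cr^{N-2s}$, because $I*f(0)<\infty$. In both cases $\fint_{B_r}v\to0$ as $r\to\infty$. Now $\beta G_\beta*v(x)$ is a mixture of averages of $v$ over balls centered at $x$, whose radii escape to infinity as $\beta\downarrow0$. So this term tends to zero, and $v=I*f$.

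For $\lambda>0$ set $x'=\lambda^2x/|x|^2$ and
$$v_\lambda(x)=(\lambda/|x|)^{N-2s}v(x'),\qquad \psi_\lambda(x)=(\lambda/|x|)^\mu\psi(x'),\qquad \sigma=2N-\mu-p(N-2s)>0.$$
For $b>0$ and $x,y\in B_\lambda\setminus\{0\}$, the kernel $k_b(x,y)=|x-y|^{-b}-(\lambda/|x|)^b|x'-y|^{-b}$ satisfies $0<k_b\le|x-y|^{-b}$. Changing variables $y\mapsto y'$ outside $B_\lambda$, as in \cite{Li}, we obtain in $B_\lambda\setminus\{0\}$
\begin{align*}
v-v_\lambda&=c_{N,s}\int_{B_\lambda}k_{N-2s}(\cdot,y)\Big[\psi v^{p-1}-(\lambda/|y|)^\sigma\psi_\lambda v_\lambda^{p-1}\Big]dy,\\
\psi-\psi_\lambda&=\theta\int_{B_\lambda}k_\mu(\cdot,y)\Big[v^p-(\lambda/|y|)^\sigma v_\lambda^p\Big]dy+h\big(1-(\lambda/|\cdot|)^\mu\big).
\end{align*}
Let $E_\lambda=\{x\in B_\lambda:v>v_\lambda\}$ and $\omega=(v-v_\lambda)\one_{E_\lambda}$. For $\lambda$ in a bounded interval, these identities and \eqref{elem} give
$$\psi-\psi_\lambda\le CK*\omega\ \text{ in }B_\lambda,\qquad \|\omega\|_\infty\le C\|(I+K)*\one_{E_\lambda}\|_\infty\|\omega\|_\infty,$$
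where $C$ depends on $(v,\psi)$ and on the interval. Thus $E_\lambda$ is empty whenever its measure is small. This is the case for small $\lambda$.

If $E_{\lambda_0}=\emptyset$, then $\psi\le\psi_{\lambda_0}$ in $B_{\lambda_0}$. Since $\sigma>0$, it follows that $v<v_{\lambda_0}$ in $B_{\lambda_0}\setminus\{0\}$, and so $|E_\lambda|\to0$ as $\lambda\to\lambda_0$. The set of $\lambda$ with $E_\lambda=\emptyset$ is therefore open and closed, and it equals $(0,\infty)$.

The same is true for spheres with any center. Given $x\ne y$, choose a center $x_0$ such that $x$ lies between $x_0$ and $y$, and take $\lambda^2=|x-x_0||y-x_0|$. Letting $x_0\to\infty$, we get $v(x)\le v(y)$. So $v$ is constant, which contradicts $\fint_{B_r}v\to0$.
\end{proof}

\begin{lem}\label{cone}
If $\psi(0)<\bar P$, there is no nonempty open cone $\Cc$ such that $v(y+\zeta)\le v(y)$ for all $y\in\R^N$ and $\zeta\in\Cc$.
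\end{lem}

\begin{proof}
Suppose that $\Cc$ exists. Then $v\ge1$ on $-\Cc$ and $v\le1$ on $\Cc$. The first fact gives $K*v^p=\infty$, so $\theta=0$ and $\psi\equiv h<\bar P$. Since $\psi v^{p-2}\le\kappa$, the number $L=\sup v$ is finite.

Fix $e\in\Cc$. For any $y,y'$ we have $y'-y+je\in\Cc$ when $j$ is large. Hence $v(\cdot-je)\to L$ pointwise as $j\to\infty$. Passing to the limit in \eqref{lim}, we get $hL^{p-2}=\bar P$. Therefore $L>1$ and $\psi v^{p-1}\le\bar Pv$, and \eqref{lim} gives
$$v(x)\le\beta G_\beta*v(x)\le L-(L-1)\int_{\Cc}\beta G_\beta(x-y)\,dy.$$
As $\beta\downarrow0$, the last integral tends to $|\Cc\cap B_1|/|B_1|>0$ for every $x$. Thus $\sup v<L$, a contradiction.
\end{proof}

From now on we assume that $V_0\le P\le V_\infty$ and that $(\theta,h)$ is $(1,0)$ or $(0,1)$. We write $\Hc=\{a\ge a_*\}$ for the core in the rescaled variables.

\begin{prop}\label{apriori}
Every solution of \eqref{P} satisfies $a\le C$, $u\le C$ and
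\begin{equation}\label{tail}
u\le C\,G_{V_0/2}*(u\one_{\Hc}).
\end{equation}
Moreover, $\fint_{B_r(x)}u^p\le Cu(x)^p$ for all $x\in\Hc$ and $r>0$.
\end{prop}

\begin{proof}
Suppose that $a_n(x_n)=\max a_n\to\infty$ along a sequence of solutions, and put $\ell_n=a_n(x_n)^{-1/2s_n}$. For large $n$, the functions $u_n(x_n+\ell_n\,\cdot)/u_n(x_n)$ are $1$-normalized solutions, and their potentials tend to zero. This contradicts Lemmas \ref{norm} and \ref{liouville}. So $a\le C$.

Next, $(A+V_0/2)u\le(a-V_0/2)u\le Cu\one_\Hc$, which gives \eqref{tail}. In particular $\Hc$ has positive measure.

For $x\in\Hc$, the function $u(x+\cdot)/u(x)$ is a $\kappa$-normalized solution with a fixed $\kappa$. Its parameters are $\theta u(x)^{2p-2}$ and $hu(x)^{p-2}$. Lemma \ref{norm}(i) gives the bound on the averages, and also $u\le C$ on $\Hc$. By \eqref{tail}, $u\le C$ everywhere.
\end{proof}

\section{Localization results}

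Let $u$ solve \eqref{P} with $P\in C^1$. Set $R=R(u)=\max_{x\in\Hc}|x|$, and choose a unit vector $e$ such that $Re\in\Hc$. Then $a(Re)=a_*$. Given $\Lambda\ge2$, we say that $P$ is \emph{$\Lambda$-confining at $Re$} if there is $\gamma>0$ such that
\begin{align}
e\cdot\nabla P&\ge\gamma&&\text{in }B_{R/\Lambda}(Re),\label{c1}\\
P(y)-P(x)&\le\Lambda\gamma\,|x-y|\Big(1+\frac{|x|+|y|}R\Big)&&\text{for }|x|\ge R/2,\ y\in\R^N.\label{c2}
\end{align}
This notion is invariant under dilations, and it becomes weaker as $\Lambda$ increases. Letting $y\to x$ in \eqref{c2} and integrating \eqref{c1}, we see that
\begin{equation}\label{c3}
|\nabla P|\le4\Lambda\gamma\ \text{ in }B_{R/\Lambda}(Re),\qquad \gamma\le\Lambda V_\infty/R.
\end{equation}
No lower bound on $\gamma$ is required. In this section constants may depend on $\Lambda$, but not on $\gamma$, $R$ or $u$. We put
$$\eta=(8\Lambda)^{-2},\qquad U=\Big(\fint_{B_R}u^p\Big)^{1/p}.$$

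\begin{lem}\label{planes}
There are $D,R_0>0$ such that, if $P$ is $\Lambda$-confining at $Re$ and $R\ge R_0$, then
$$u(x)\le u(x-2t\nu)+D\gamma R^{-2s}U\,t$$
whenever $|\nu|=1$, $|\nu-e|\le\sqrt\eta$, $t>0$ and $x\cdot\nu-t\ge(1-\eta)R$.
\end{lem}

\begin{proof}
{\bf Step 1}: preliminary bounds. Let $R\ge1$ and $\tau=R^{-2s}U$. By Proposition \ref{apriori} and Lemma \ref{kernel},
\begin{align}
u(x)&\le C\tau\,(R/|x|)^{N+2s}&&\text{for }|x|\ge(1+\eta)R,\label{e1}\\
\tau&\le CR^{-2s}u(x)&&\text{for }x\in\Hc.\label{e2}
\end{align}
We use $Uu^{p-1}\le U^p+u^p$ in $B_{2R}$ and \eqref{e1} outside $B_{2R}$. This gives
$$Uu^{p-1}(y)\le u^p(y)+CU^p(1+|y|/R)^{-N-2s}.$$
The convolution of $K$ with the last term is at most $CU^pR^N(R+|x|)^{-\mu}$, which is at most $C\,K*u^p(x)$. Hence
\begin{equation}\label{e3}
\theta\,U\,K*u^{p-1}\le C\phi\qquad\text{in }\R^N.
\end{equation}

{\bf Step 2}: the corrector. Fix $\nu$ as in the statement. For $\lambda\ge(1-\eta)R$ set
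$$t=t_x=x\cdot\nu-\lambda,\qquad \Sigma_\lambda=\{t>0\},\qquad x^\lambda=x-2t\nu,\qquad g^\lambda(x)=g(x^\lambda).$$
With $D$ to be chosen, define
$$\chi(t)=R\arctan(t/R),\qquad z=D\gamma\tau\,\chi(t),\qquad \omega=\omega_\lambda=u-u^\lambda-z.$$
The function $\chi$ is odd, and it is concave on $(0,\infty)$. So $\chi(t+b)+\chi(t-b)\le2\chi(t)$ for all $t>0$ and $b\in\R$, and therefore $Az\ge0$ in $\Sigma_\lambda$. Also $c\min\{t,R\}\le\chi(t)\le C\min\{t,R\}$ and $\chi(t)\le t$ for $t>0$.

Let $\omega_+$ be the positive part of $\omega$ in $\Sigma_\lambda$, extended by zero. For $x,y\in\Sigma_\lambda$ put $K_\lambda(x,y)=K(x-y)-K(x^\lambda-y)>0$. Since $(u-u^\lambda)_+\le\omega_++z$, we have in $\Sigma_\lambda$
$$\phi-\phi^\lambda=\theta\int_{\Sigma_\lambda}K_\lambda(\cdot,y)\big(u^p-(u^\lambda)^p\big)dy\le\theta p\int_{\Sigma_\lambda}K_\lambda(\cdot,y)\,u^{p-1}(\omega_++z)\,dy.$$
We subtract the equations for $u$ and $u^\lambda$ and use \eqref{elem}. In $\Sigma_\lambda$ we obtain
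\begin{equation}\label{main}
(A+V_\infty)\omega\le(V_\infty-V_0)\omega_++(p-1)a\,\omega_++\theta p\,u^{p-1}K*(u^{p-1}\omega_+)+\Ec,
\end{equation}
where
$$\Ec=\big((p-1)a-P^\lambda\big)z+(P^\lambda-P)u+Q,\qquad Q=\theta p\,u^{p-1}\int_{\Sigma_\lambda}K_\lambda(\cdot,y)\,u^{p-1}z\,dy.$$

{\bf Step 3}: $\Ec<0$ in $\Sigma_\lambda$. From $|x^\lambda-y|^2=|x-y|^2+4t_xt_y\ge(t_x+t_y)^2$ we get
$$K_\lambda(x,y)\chi(t_y)\le CK(x-y)\frac{t_xt_y\,\chi(t_y)}{(t_x+t_y)^2}\le CK(x-y)\chi(t_x).$$
By \eqref{e3} and the bound $a\le C$, it follows that
\begin{equation}\label{Q}
Q\le C\,\frac zU\,a\,u\le CDR^{-2s}\gamma\,\chi(t)\,u.
\end{equation}
Note also that $|x^\lambda|\le|x|$ and $t\le|x|$ in $\Sigma_\lambda$, and that $(p-1)a-P^\lambda\le-V_0/2$ outside $\Hc$.

Suppose first that $|x|>(1+\eta)R$. Then $x\notin\Hc$ and $t\le C\chi(t)|x|/R$. By \eqref{c2} and \eqref{e1},
$$(P^\lambda-P)u\le C\gamma\chi(t)(|x|/R)^2\,\tau\,(R/|x|)^{N+2s}\le C_1\gamma\tau\chi(t),$$
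where $C_1$ does not depend on $D$. Thus
$$\Ec\le\gamma\tau\chi(t)\big(-V_0D/2+C_1+CDR^{-2s}\big).$$
We fix $D=4C_1/V_0$. Then $\Ec<0$ if $R$ is large.

Suppose now that $|x|\le(1+\eta)R$, so that $t\le2\eta R$. Each point $y$ of the segment $[x^\lambda,x]$ satisfies $|y|\le(1+\eta)R$ and $y\cdot\nu\ge(1-3\eta)R$. Hence $|y-R\nu|\le3\sqrt\eta R$ and $|y-Re|\le4\sqrt\eta R<R/\Lambda$. By \eqref{c1} and \eqref{c3}, we have $\nu\cdot\nabla P\ge\gamma/2$ on the segment. Therefore
$$(P^\lambda-P)u\le-\gamma\,t\,u.$$
For large $R$, \eqref{Q} gives $Q\le\gamma tu/2$. If $x\notin\Hc$, the first term of $\Ec$ is negative. If $x\in\Hc$, then \eqref{e2} gives $(p-1)az\le CDR^{-2s}\gamma tu\le\gamma tu/2$ for large $R$, while $-P^\lambda z<0$. In both cases $\Ec<0$.

{\bf Step 4}: moving the plane. Let $G=G_{V_\infty}$. The function $\omega$ is bounded and is odd with respect to $\partial\Sigma_\lambda$, so
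$$\omega(x)=\int_{\Sigma_\lambda}\big(G(x-y)-G(x^\lambda-y)\big)\,(A+V_\infty)\omega(y)\,dy.$$
For $x\in\Sigma_\lambda$, this kernel is positive and at most $G(x-y)$. Put $E_\lambda=\{x\in\Sigma_\lambda:\omega_\lambda>0\}$. By \eqref{main} and Step 3,
$$\|\omega_+\|_\infty\le\Big(1-\frac{V_0}{V_\infty}+\delta(E_\lambda)\Big)\|\omega_+\|_\infty,\qquad \delta(E)=(p-1)\|G*(a\one_E)\|_\infty+C\|K*(u^{p-1}\one_E)\|_\infty.$$
The function $a$ is bounded and vanishes at infinity, and $u^{p-1}\in L^1\cap L^\infty$ by \eqref{e1}. So $\delta(E_n)\to0$ whenever $\one_{E_n}\to0$ a.e. It follows that $E_\lambda=\emptyset$ for large $\lambda$.

Let $\lambda_0\ge(1-\eta)R$ be the least number such that $E_\lambda=\emptyset$ for all $\lambda\ge\lambda_0$. By \eqref{main} and Step 3, $\omega_{\lambda_0}<0$ in $\Sigma_{\lambda_0}$. If $\lambda_0>(1-\eta)R$, then $\one_{E_\lambda}\to0$ a.e. as $\lambda\uparrow\lambda_0$. So $E_\lambda=\emptyset$ for all $\lambda$ near $\lambda_0$, a contradiction. Thus $\lambda_0=(1-\eta)R$, and the lemma follows from $\chi(t)\le t$.
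\end{proof}

\begin{prop}\label{loc}
For each $\Lambda\ge2$ there is $R_*(\Lambda)$ such that, if $P$ is $\Lambda$-confining at $Re$, then $R\le R_*(\Lambda)$.
\end{prop}

\begin{proof}
Otherwise there are solutions $u_n$, with $\Lambda$-confining potentials $P_n$, such that $R_n\to\infty$ and $e_n\to e$. Put $x_n=R_ne_n$ and $v_n=u_n(x_n+\cdot)/u_n(x_n)$. These are $\kappa$-normalized solutions with a fixed $\kappa$, and $\psi_n(0)=a_*$. By \eqref{c3}, $\gamma_n\to0$, and a subsequence of $P_n(x_n+\cdot)$ converges locally uniformly to a constant $\bar P\ge V_0>a_*$. Let $(v,\psi)$ be a limit given by Lemma \ref{norm}.

Fix $y\in\R^N$, $t>0$ and a unit vector $\nu$ with $|\nu-e|<\sqrt\eta$. For large $n$ we have $e_n\cdot\nu\ge1-\eta/2$, so Lemma \ref{planes} applies at $x=x_n+y$. Dividing by $u_n(x_n)$ and using \eqref{e2}, we get
$$v_n(y)\le v_n(y-2t\nu)+C\gamma_nR_n^{-2s_n}t.$$
In the limit, $v(y)\le v(y-2t\nu)$. This contradicts Lemma \ref{cone}.
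\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T1}}

Constants may now depend on $V$. We work in the rescaled variables, with $P=V(\e\,\cdot)$. Then $P$ is $\Lambda$-confining at $Re$ if and only if $V$ is $\Lambda$-confining at $re$, where $r=\e R$.

We first record what a bound on $R$ implies. If $R(u)\le R_1$, Proposition \ref{apriori} gives
\begin{equation}\label{decay}
u(x)\le C(R_1)(1+|x|)^{-N-2s}.
\end{equation}
Then $\phi\le C(R_1)$, and so $\max u\ge c(R_1)>0$, because $\Hc\neq\emptyset$. By \eqref{int}, these solutions are equicontinuous. Consequently:
\begin{itemize}
\item[$(*)$] \emph{If $R(u_n)$ is bounded and $P_n\to P$ locally uniformly, then a subsequence of $u_n$ converges in $L^1\cap L^\infty$ to a positive solution of the equation with potential $P$ and $s=\lim s_n$.}
\end{itemize}
If $s$ is fixed, the equation shows that the convergence also holds in $H^{2s}$.

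\begin{proof}[Proof of Theorem \ref{T2}]
(a) We claim that there are $r_1$ and $\Lambda$ such that $V$ is $\Lambda$-confining at every point $re$ with $r\ge r_1$. In $B_{r/\Lambda}(re)$ we have $|e-x/|x||\le2/\Lambda$. So, for large $r$ and $\Lambda$, $(V_2)$ gives \eqref{c1} with $\gamma=c\,r^{-m-1}$.

Let $|x|\ge r/2$. If $|x-y|\le r/4$, then \eqref{c2} follows from the bound on $|\nabla V|$ in $(V_2)$. Otherwise,
$$V(y)-V(x)\le V_\infty-V(x)\le Cr^{-m}\le C\gamma|x-y|.$$
This proves the claim. By Proposition \ref{loc}, every positive solution satisfies
\begin{equation}\label{far}
R(u)\le\max\{R_*(\Lambda),\,r_1/\e\}.
\end{equation}
Together with $(*)$, this proves (a).

(b) Suppose that $(x-x_*)\cdot\nabla V(x)>0$. We replace $x_*$ by $2x_*-x$, so that $x$ becomes the only point of $S$ farthest from $x_*$. After a translation we may assume that $x_*=0$. Then the outermost points $\e_nR_ne_n$ of the cores converge to $x\ne0$, and so $R_n\to\infty$. But $\nabla V$ is continuous and bounded, so $V$ is $\Lambda$-confining at all points near $x$, with a fixed $\Lambda$. This contradicts Proposition \ref{loc}.
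\end{proof}

The proof above allows $s_n$ to vary in $[\us,1]$, and so does the next one.

\begin{proof}[Proof of Theorem \ref{T1}]
(a) We show that $R(u)$ is bounded over all $\e>0$, all $s\in[\us,1]$ and all positive solutions. Suppose that $R_n\to\infty$. By \eqref{far}, $\e_n\to0$. Along a subsequence, the cores converge, in the original variables, to a compact set $S$.

Let $x$ maximize $W$ on $S$, and suppose that $x\ne0$. For some $b>0$ and all $y\in S$,
$$0\ge W(y)-W(x)\ge\nabla W(x)\cdot(y-x)+\tfrac b2|y-x|^2.$$
So $S$ lies in the closed ball with center $x_*=x-\nabla W(x)/b$ that has $x$ on its boundary. Theorem \ref{T2}(b) gives $\nabla W(x)\cdot\nabla V(x)\le0$, which contradicts $(V_3)$. Hence $x=0$. Since $0$ is the strict minimum point of $W$, we have $S=\{0\}$, that is, $r_n=\e_nR_n\to0$.

Now $x\cdot\nabla V\ge c|x|^2$ near $0$, and $|\nabla V(x)|\le C|x|$ in $\R^N$. So for small $r$ the potential $V$ is $\Lambda$-confining at $re$, with $\gamma=c\,r$ and a fixed $\Lambda$. This contradicts Proposition \ref{loc}.

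The pointwise bound is now \eqref{decay}. The energy bound follows from it, because $\int|A^{1/2}u|^2+Pu^2=\int au^2\le C\int u^2$. The convergence follows from $(*)$.

(b) and (c). Since $V\le V_\infty$ and $V\not\equiv V_\infty$, the ground state level lies strictly below the level of the problem at infinity. So a positive solution exists for all $\e$ and $s$, by the standard concentration-compactness argument \cite{Lions,R}; the required splitting of the convolution term is in \cite{MVS1}.

For uniqueness, assume $(U_{\bar s})$ and fix $\us<\bar s$ for which \eqref{sub} holds. It suffices to exclude two distinct positive solutions $u_n,\tilde u_n$ along sequences $\e_n\to0$ and $s_n\to\bar s$. Part (b) is the case $\bar s=1$.

We start with an identity. By the Hardy--Littlewood--Sobolev inequality, the operator
$$\Nc'(u)\xi=(p-1)\phi u^{p-2}\xi+\theta p\,u^{p-1}K*(u^{p-1}\xi)$$
is bounded on $L^2$. It depends continuously on $0\le u\in L^1\cap L^\infty$, and it is bounded on bounded sets. If $u$ is a solution, the differences $d_y=u(\cdot+y)-u$ therefore satisfy $\|d_y\|_{H^{2s}}\le C(\|d_y\|_{L^2}+|y|)$. Since also $\|d_y\|_{H^{-1}}\le C|y|$, interpolation gives $\|d_y\|_{H^{2s}}\le C|y|$. Thus $u\in H^{1+2s}$, and testing the equation with $\partial_ju$ yields
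\begin{equation}\label{force}
\int_{\R^N}\e^{-1}\nabla V(\e x)\,u^2\,dx=0.
\end{equation}

Let $w$ be the positive solution of \eqref{L} with $s=\bar s$, translated so that $\int xw^2=0$. By (a), $(*)$ and $(U_{\bar s})$, a subsequence of $u_n$ converges to some $w(\cdot-y_0)$. We have $|\e^{-1}\nabla V(\e x)|\le C|x|$, and $(1+|x|)^{1-N-2\us}\in L^2$ because $N\ge2$. By \eqref{decay} we can pass to the limit in \eqref{force}, and we get $D^2V(0)y_0=0$. So $u_n\to w$ in $L^1\cap L^\infty$, and likewise $\tilde u_n\to w$.

Put $\xi_n=(u_n-\tilde u_n)/\|u_n-\tilde u_n\|_{L^2}$. Then
$$(-\Delta)^{s_n}\xi_n+V(\e_nx)\xi_n=T_n\xi_n,\qquad T_n=\int_0^1\Nc'\big(\tilde u_n+t(u_n-\tilde u_n)\big)\,dt,$$
and $T_n\to\Nc'(w)$ in the operator norm of $L^2$. Hence $\xi_n$ is bounded in $H^{\us}$, and we may assume that it converges weakly to some $\xi$. The operator $\Nc'(w):H^{\us}\to L^2$ is compact, because $w$ decays at infinity. It follows that
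$$V_0\le\int\xi_n\,T_n\xi_n\longrightarrow\int\xi\,\Nc'(w)\xi,$$
so $\xi\neq0$. Moreover $(-\Delta)^{\bar s}\xi+V_0\xi=\Nc'(w)\xi$. By $(U_{\bar s})$, we have $\xi=\zeta\cdot\nabla w$ for some $\zeta\in\R^N\setminus\{0\}$.

Finally, we subtract the identities \eqref{force} for $u_n$ and $\tilde u_n$. The functions $\e_n^{-1}\nabla V(\e_nx)(u_n+\tilde u_n)$ converge in $L^2$ to $2D^2V(0)x\,w$. Therefore
$$0=\int_{\R^N}D^2V(0)x\;\zeta\cdot\nabla(w^2)\,dx=-\|w\|_{L^2}^2\,D^2V(0)\zeta.$$
This is impossible, since $D^2V(0)$ is invertible.
\end{proof}

\end{document}
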